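\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Networks of elastic strings with circuits]{On an inverse problem for networks of elastic strings with arbitrary circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite network of stretched elastic strings in $\R^d$, $d\geqslant2$, is moved at a single node, and the force at that node is recorded. We prove that these measurements, for small displacements and on a finite time interval, determine the graph, the positions of all nodes, and the tension, variable density and variable stiffness of every string. The graph may have any number of circuits, and commensurable lengths and symmetries are allowed. We require that the longitudinal and transverse velocities differ and that no two strings leave a node in the same direction. The linearized response is not sufficient. The proof uses the geometric nonlinearity of the string equation to cut a node open, which makes leaf peeling applicable to every graph.
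\end{abstract}

\maketitle

\section{Introduction}

Cable roofs, nets and spider webs are built from stretched strings, and nearly all of them contain closed circuits. Usually only a few points of such a structure can be reached, and one would like to learn its shape and its material from the vibrations observed there. The mechanical models are developed in Antman~\cite{An} and in Lagnese, Leugering and Schmidt~\cite{LLS}.

For trees the inverse problem is well understood. Scalar equations were treated by Belishev~\cite{B}, Yurko~\cite{Y}, and Avdonin and Kurasov~\cite{AK}, who introduced the leaf peeling method. Avdonin, Leugering and Mikhaylov~\cite{ALM} considered in-plane motion, where each string carries two velocities and the angles enter the vertex conditions. Under generic assumptions they recovered a tree with constant coefficients from measurements at all leaves but one, and they asked what can be detected in the presence of a circuit. Variable densities on trees were recovered by the same authors with Choque Rivero~\cite{ACLM}.

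On graphs with circuits linear data are in general insufficient, and the known uniqueness theorems need further hypotheses or further data. Gutkin and Smilansky~\cite{GS}, Kurasov and Nowaczyk~\cite{KN}, and Kostrykin and Schrader~\cite{KS} assume rationally independent lengths. Kurasov~\cite[Ch.~21--23]{K} uses many contact points or variable magnetic fluxes, together with non-resonance conditions. For scalar graphs with commensurable lengths Kaplun~\cite{Ka} lists all graphs with a given response, and there may be many. On manifolds, Kurylev, Lassas and Uhlmann~\cite{KLU} discovered that nonlinear interaction of waves can solve problems which are open for linear equations; see de Hoop, Uhlmann and Wang~\cite{HUW} for elastic bodies. Avdonin, Lassas, Lu, Nursultanov and Oksanen~\cite{ALLNO} recently brought this idea to graphs. They treat a scalar semilinear equation on a tree observed at all leaves but one, where the tree itself is still found from the linear data.

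In this paper we show that for the exact equations of elastic strings, of which the system in \cite{ALM} is the linearization, circuits are no obstruction and one point of observation is enough. The response at a single vertex of a connected network determines the graph, its position in space relative to that vertex, the densities and the Taylor coefficients of the tension laws (Theorems~\ref{Tspec} and~\ref{Tdyn}). No nonlinearity of the material is needed, and Hooke's law is allowed. What we use is that the tension turns with the string. The observation time for any given number of Taylor coefficients is finite, but our bound for it is very large. We also show that neither the linearized response nor the interactions of any fixed order suffice for all networks (Remark~\ref{Rorder}).

Leaf peeling stops at a vertex with several unknown edges, because only the sum of their forces is known there. Our main step (Theorem~\ref{Tsplit}) removes this difficulty. Interactions of rapidly varying waves at the vertex separate the sum into its terms. A reciprocity relation then converts the separate observation of the edges into separate control of them. As a result we obtain the data of the network in which the vertex has been cut into leaves. This plays the role of the dissolution of vertices by magnetic fluxes in \cite{K}. The expansion in several small parameters follows \cite{KLU}. The reciprocity relation is the permutation symmetry of nonlinear optics~\cite{ABDP}, and differentiating an output along vector fields is the usual tool of nonlinear observability~\cite{HK}.

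\section{Forward dynamical and spectral problems for a network of strings}

Let $\Omega$ be a finite graph whose vertices have positions in $\R^d$, $d\geqslant2$. Each edge $e$ is a straight string between the positions of its ends, parametrized by arc length $x\in[0,l_e]$, $l_e>0$, with unit tangent $\theta_e$. Strings may cross without being joined. Each vertex is \emph{controlled}, \emph{clamped} or \emph{free}. The set of controlled vertices is denoted by $\Gamma$, and every connected component must meet it. Clamped vertices have degree one; a clamp holding several strings counts as several vertices. In formulas at a vertex $v$ the incident edges $e\sim v$ are oriented away from $v$. We often omit the index $e$.

Each edge carries a density $\rho(x)>0$ and a tension law $N(x,\nu)$, where the stretch $\nu$ varies in an interval around $1$. Both are $C^\infty$ up to the ends of the edge. We put
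\[
N_k(x)=\partial_\nu^kN(x,1),\qquad k=0,1,\ldots
\]
Thus $N_0$ is the tension at rest and $N_1$ is the longitudinal stiffness.

\begin{definition}
We call $\Omega$ a network if
\begin{itemize}
\item[(A1)] on each edge $N_0$ is a positive constant;
\item[(A2)] $N_1(x)>0$ and $N_1(x)\neq N_0$ everywhere;
\item[(A3)] the edges at each vertex leave it in distinct directions.
\end{itemize}
\end{definition}

If the tensions at a free vertex $v$ do not balance, it is understood to carry the constant load $-\sum_{e\sim v}N_{e,0}\theta_e$. Such loads are allowed and need not be known.

For a displacement $u$ with values in $\R^d$, the force in the string is $F(x,\theta+u_x)$ and its deviation from the rest value is $\Phi(x,u_x)$, where
\[
F(x,p)=N(x,|p|)\frac p{|p|},\qquad \Phi(x,q)=F(x,\theta+q)-N_0\theta .
\]
Note that $\Phi=\nabla_qE$ with $E(x,q)=\int_1^{|\theta+q|}N(x,\nu)\,d\nu-N_0\,\theta\cdot q$. The linear part of $\Phi$ is given by the matrix
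\[
K_0=N_1\theta\theta^T+N_0(I-\theta\theta^T).
\]
For $d=2$, $\rho=1$ and $N=k_2^2+k_1^2(\nu-1)$ this is the stiffness matrix of \cite{ALM}. The vertex conditions with a control $f$ are
\begin{equation}\label{vc}
\begin{gathered}
u\text{ is continuous on }\Omega,\qquad \sum_{e\sim v}\Phi_e(0,u_x)=0\ \text{ at free vertices }v,\\
u=0\ \text{ at clamped vertices},\qquad u=f\ \text{ on }\Gamma .
\end{gathered}
\end{equation}

\subsection{Spectral settings}
We want to apply a control $\sum_{i=1}^n\eps_ie^{s_it}a_i$ and keep the terms of degree at most one in each $\eps_i$. To this end fix real \emph{frequencies} $s_1,\ldots,s_n$ and introduce the algebra with $n$ generators
\[
\CA=\R[\eps_1,\ldots,\eps_n]/(\eps_1^2,\ldots,\eps_n^2).
\]
For $A\subset\{1,\ldots,n\}$ put $\eps_A=\prod_{i\in A}\eps_i$ and $s_A=\sum_{i\in A}s_i$. The coefficient of $\eps_A$ in $u$ is written $u_A$, and the coefficient of $\eps_1\cdots\eps_n$ is called the top coefficient. The time derivative is replaced by the derivation $D\eps_A=s_A\eps_A$. The elements without constant term form a nilpotent ideal $\CA_+$. Smooth functions are evaluated on $\CA$ by Taylor's formula, and only their $n$-jets enter.

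\begin{definition}
Given $f:\Gamma\to\CA_+^d$, problem $\mathbf S$ asks for an edgewise smooth function $u:\Omega\to\CA_+^d$ which satisfies \eqref{vc} and the equation $\rho D^2u=\partial_x\Phi(x,u_x)$.
\end{definition}

In coefficients the equation reads
\begin{equation}\label{rec}
J_A'=s_A^2\rho u_A,\qquad J_A=K_0u_A'+G_A,\qquad
G_A=\sum F^{(k)}(x,\theta)[u_{B_1}',\ldots,u_{B_k}'].
\end{equation}
Here $F^{(k)}$ is the $k$-th derivative in $p$, and the sum is over the partitions of $A$ into $k\geqslant2$ blocks $B_1,\ldots,B_k$. Only $\rho,N_0,\ldots,N_{|A|}$ occur in \eqref{rec}. The form $\int_\Omega(K_0u'\cdot u'+s_A^2\rho|u|^2)$ is coercive on the continuous edgewise $H^1$ functions vanishing at the controlled and clamped vertices, uniformly in $s_A\in\R$. By induction on $|A|$, problem $\mathbf S$ has a unique solution. For fixed coefficients $f_A$ the solution is real analytic in $(s_1,\ldots,s_n)\in\R^n$, and each of its $x$-derivatives is polynomially bounded there. The same induction shows that the Cauchy problem on an edge, with $u$ and $\Phi$ prescribed at one end, is uniquely solvable.

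\subsection{Dynamical settings}

\begin{definition}
Given a smooth control $f:\Gamma\times[0,T]\to\R^d$ vanishing near $t=0$, problem $\mathbf D$ asks for a solution of $\rho u_{tt}=\partial_x\Phi(x,u_x)$ which satisfies \eqref{vc} and vanishes near $t=0$.
\end{definition}

In the variables $(u_t,u_x)$ this is a first order quasilinear hyperbolic system with nonzero characteristic speeds and a smooth basis of eigenvectors, for which zero is an equilibrium. The vertex conditions can be solved for the waves leaving the vertex, because $\sum_{e\sim v}(\rho_eK_{e,0})^{1/2}$ is positive definite. For such systems and any given $T$, compatible data that are small in $C^1$ produce a unique solution on $[0,T]$, small in $C^1$; see \cite{LJ,W}, and \cite{LS} for networks of strings. So $\mathbf D$ has a unique small $C^2$ solution when $f$ is small in $C^2$.

\section{Inverse dynamical and spectral problems. Relation between the data}

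The \emph{response operator} of $\mathbf D$ and its counterpart for $\mathbf S$ record the total force at each $\gamma\in\Gamma$:
\[
(R^Tf)_\gamma(t)=\sum_{e\sim\gamma}\Phi_e(0,u_x(0,t)),\qquad
M(f)_\gamma=\sum_{e\sim\gamma}\Phi_e(0,u_x(0)).
\]
A control $f=\sum_{i=1}^n\eps_ia_i$ with $a_i\in(\R^d)^\Gamma$ is called \emph{linear}. For such $f$ the top coefficient of $M(f)$ is the \emph{Titchmarsh--Weyl (TW) function of order $n$},
\[
M^{(n)}(s_1,a_1;\ldots;s_n,a_n)\in(\R^d)^\Gamma .
\]
It is linear in each $a_i$. The function $M^{(1)}$ is the usual TW matrix, written in terms of forces, at the spectral parameter $-s_1^2$.

A general control reduces to a linear one. Take a new generator of frequency $s_B$ for each nonempty $B\subset\{1,\ldots,n\}$ and map it to $\eps_B$. This defines a homomorphism commuting with $D$, and therefore
\begin{equation}\label{part}
M(f)_A=\sum M^{(k)}(s_{B_1},f_{B_1};\ldots;s_{B_k},f_{B_k}),
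\end{equation}
where the sum is over all partitions of $A$.

From now on $\Omega$ and $\wt\Omega$ are two networks with the same set $\Gamma$, in the same positions. If $\Gamma$ is one vertex, this is achieved by a translation. We say that their \emph{data agree up to order $n$} if $M^{(k)}=\wt M^{(k)}$ for $k\leqslant n$ and all real frequencies. By \eqref{part} this means that $M(f)=\wt M(f)$ for all controls over all algebras with at most $n$ generators. We write $R^T=\wt R^T$ if these operators agree on all controls that are sufficiently small in $C^2$.

\begin{definition}
The networks coincide to order $k$ if, after insertion of free vertices inside some edges, there is an isomorphism of the graphs which fixes $\Gamma$ and preserves the types and positions of the vertices and the functions $\rho,N_0,\ldots,N_k$.
\end{definition}

The \emph{spectral inverse problem} is to deduce such a coincidence from the TW functions, and the \emph{dynamical inverse problem} is to deduce it from $R^T$.

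\subsection{Reciprocity}
Integration by parts gives
\begin{equation}\label{green}
\int_\Omega\bigl(\rho D^2u\cdot w+\Phi(x,u_x)\cdot w_x\bigr)\,dx=-\sum_{\gamma\in\Gamma}M(f)_\gamma\cdot w(\gamma)
\end{equation}
for continuous, edgewise smooth $w$ vanishing at the clamped vertices. Let $u$ correspond to $\sum_{i=1}^n\eps_ia_i$. Adjoin a generator $\eps_0$ of frequency $s_0=-s_1-\dots-s_n$. The solution for $\sum_{i=0}^n\eps_ia_i$ is $U=u+\eps_0w$, where $w=a_0$ on $\Gamma$. The part of $E(x,U_x)-\frac12\rho|DU|^2$ containing $\eps_0$ is
\[
\eps_0\bigl(\Phi(x,u_x)\cdot w_x+\rho D^2u\cdot w\bigr)-D(\rho Du\cdot\eps_0w).
\]
The last term has zero top coefficient, since the frequencies sum to zero. By \eqref{green}, the top coefficient of $\int_\Omega(E-\frac12\rho|DU|^2)$ equals $-a_0\cdot M^{(n)}(s_1,a_1;\ldots;s_n,a_n)$. That coefficient is symmetric in the $n+1$ pairs $(s_i,a_i)$. Hence
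\begin{equation}\label{recip}
a_0\cdot M^{(n)}(s_1,a_1;s_2,a_2;\ldots;s_n,a_n)=a_1\cdot M^{(n)}(s_0,a_0;s_2,a_2;\ldots;s_n,a_n).
\end{equation}

\subsection{From the response operator to the TW functions}
Suppose that the two networks together have at most $m$ edges, that the optical lengths of these edges satisfy
\begin{equation}\label{tau}
\int_0^{l_e}\sqrt{\rho/\min(N_0,N_1)}\,dx\leqslant\tau_*,
\end{equation}
and that $R^T=\wt R^T$. Fix $n$.

First take the control $\sum_{i=1}^n\eps_if_i(t)$ in $\mathbf D$, with small \emph{real} parameters $\eps_i$. Substitution of a formal power series in $\eps$ gives a recursive sequence of linear wave problems with smooth solutions. Let $U$ be the sum of the terms of degree at most $n$. The difference $w=u-U$ vanishes near $t=0$ and at the controlled and clamped vertices. For test functions $\varphi$ vanishing at these vertices it satisfies
\[
\int_\Omega(\rho w_{tt}\cdot\varphi+\overline Kw_x\cdot\varphi_x)\,dx=\int_\Omega g\cdot\varphi_x\,dx,\qquad
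\overline K=\int_0^1F'(x,\theta+U_x+rw_x)\,dr,
\]
where $g=O(|\eps|^{n+1})$ in $C^1$. The matrix $\overline K$ is symmetric and uniformly positive, and $\overline K_t$ is bounded. Taking $\varphi=w_t$ and applying Gronwall's inequality, we get $w_t,w_x=O(|\eps|^{n+1})$ in $L_2(\Omega)$, uniformly in $t$. Now test the equations with functions of $(x,t)$ that do not vanish on $\Gamma$. It follows that the formal expansion of $R^Tf$ is valid in the sense of distributions on $(0,T)$, with remainder $O(|\eps|^{n+1})$. Its coefficients are smooth, so they are the same for both networks on $[0,T]$.

Next fix $\sigma\in[1,2]^n$, put $s_i=\lambda\sigma_i$, and take $f_i=\chi(t)e^{s_i(t-T)}a_i$, where $\chi=0$ near $0$ and $\chi=1$ on $[T/2,T]$. Let $u_A$ now denote the coefficients of the solution of $\mathbf S$ with control $\sum\eps_ia_i$. The functions $U_A(x,t)$ and $e^{s_A(t-T)}u_A(x)$ satisfy the same recursive equations. As $\lambda\to+\infty$, the derivatives of the latter are polynomially bounded, and the initial and boundary data of the two differ by $O(\lambda^Ce^{-\lambda T/2})$, together with any fixed number of derivatives. Linear energy estimates for the time derivatives and induction on $|A|$ give the same bound for the difference of the functions and of their derivatives. At $t=T$ we obtain
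\begin{equation}\label{small}
(M^{(n)}-\wt M^{(n)})(\lambda\sigma_1,a_1;\ldots;\lambda\sigma_n,a_n)=O(\lambda^Ce^{-\lambda T/2}).
\end{equation}

Finally let $\lambda$ be complex. The fundamental matrix of the system \eqref{rec} for $(u_A,J_A)$ on an edge is entire in $s_A$, of exponential type at most $\tau_*$. After variation of constants, the vertex conditions become a square linear system for the $2d$ initial values on each edge. Its determinant $\Delta(s_A)$ is entire, of type at most $2dm\tau_*$, and has no real zeros. Put $\Delta_A=\prod_{\emptyset\neq B\subset A}\Delta(s_B)$. For a partition of $A$ into at least two blocks, the product $\Delta_{B_1}\cdots\Delta_{B_k}\Delta(s_A)$ consists of some of the factors of $\Delta_A$. Thus Cramer's rule and induction show that $\Delta_Au_A$, $\Delta_Au_A'$ and $\Delta_AJ_A$ are entire in $\lambda$, of type at most $C(d,m,n)\tau_*$, uniformly in $x$.

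Multiply \eqref{small} by $\Delta_A\wt\Delta_A$ with $A=\{1,\ldots,n\}$. We get an entire function of type at most $C\tau_*$ which is $O(e^{(C\tau_*-T/2)\lambda})$ on the positive axis, where $C$ depends only on $d,m,n$. An entire function of type at most $c$ that is $O(e^{-c'\lambda})$ on the positive axis, with $c'>c$, vanishes identically \cite[Ch.~5]{Bo}. So for $T>4C\tau_*$ we have $M^{(n)}=\wt M^{(n)}$ on an open set of frequencies, and by analyticity on all of $\R^n$. We have proved

\begin{theorem}\label{Tdata}
There is a constant $C_1(d,m,n)$ with the following property. If two networks together have at most $m$ edges and satisfy \eqref{tau}, and $R^T=\wt R^T$ for some $T>C_1\tau_*$, then their data agree up to order $n$.
\end{theorem}

\section{Solution of the inverse problem. The case of a boundary edge}

In this section the data agree up to order $n\geqslant1$, and $\gamma\in\Gamma$ has degree one in both networks. We assume that its edges $e$ and $\wt e$ have the same direction $\theta$ and the same tension $N_0$. We shall recover the coefficients along these edges and remove their common part.

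\subsection{Removing a known edge}\label{peel}
This is the peeling step of \cite{AK,ALM}, carried out over $\CA$. Suppose that $e$ and $\wt e$ have the same length and the same $\rho,N_1,\ldots,N_n$. Let $v,\wt v$ be their other ends. For every control over an algebra with at most $n$ generators, the two solutions have the same Cauchy data at $\gamma$. Hence they agree on the edge.

The vertices $v$ and $\wt v$ have the same type. Indeed, let $v$ be free and apply the control $\eps_1a$, $a\neq0$, at $\gamma$ only. If $u(v)=0$, then $u$ solves a homogeneous problem outside $e$ and vanishes there. The balance of forces gives zero Cauchy data on $e$ at $v$, which contradicts $a\neq0$. So $u(v)\neq0$. If $v$ is clamped or controlled, then $u(v)=0$ for this control. By moving the other vertices of $\Gamma$ one at a time, we see whether $v$ is one of them, and which one.

Delete $\gamma$ and the edge from both networks. If $v$ is clamped, delete it too. If $v$ is free, declare it controlled. We claim that the data of the resulting networks $\Omega',\wt\Omega'$ agree up to order $n$.

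If $v$ was clamped or controlled, the edge did not interact with the rest, and we only have to subtract its known force. Let $v$ be free. Take any solution on $\Omega'$ and continue it along $e$ by solving the Cauchy problem from $v$, with the force that balances $M'(f')_v$, where $f'$ is its control. This gives a solution on $\Omega$ with some control $f$. The solution on $\wt\Omega$ with control $f$ agrees with it on the edge. Its restriction to $\wt\Omega'$ therefore has the control $f'$ and the same forces at all controlled vertices, as claimed.

\subsection{Recovering the coefficients}
Now the coefficients are unknown, and $l=\min(l_e,l_{\wt e})$. We prove by induction on $k=1,\ldots,n$ that $\rho,N_1,\ldots,N_k$ agree on $[0,l]$. It is enough at each step to prove agreement near $x=0$. For if $[0,x_0]$, $0<x_0<l$, were the maximal interval of agreement, we could insert a free vertex at $x_0$ and remove $[0,x_0]$ by Section~\ref{peel}, with $k$ in place of $n$. The local statement, which will use only data up to order $k$, would then extend the interval.

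We need some facts about the equation $(\kappa w')'=s^2\rho w$ on $[0,l]$, where $\kappa$ is $N_0$ or $N_1$. Put
\[
\tau=\int_0^x\sqrt{\rho/\kappa}\,dx,\qquad L=\tau(l),\qquad z=\sqrt{\rho\kappa}.
\]
The equation becomes $(zw_\tau)_\tau=s^2zw$. Extend $z$ to a smooth positive function on $[0,\infty)$ that is constant for large $\tau$. Let $\psi(\tau,s)$ be the solution equal to $z^{-1/2}e^{-s\tau}$ for large $\tau$. Then
\[
y=\sqrt z\,\psi,\qquad y_*=-s^{-1}\sqrt z\,\psi_\tau
\]
are the Jost solutions of $-y_{\tau\tau}+qy=-s^2y$ for the compactly supported potentials $q=z^{-1/2}(z^{1/2})_{\tau\tau}$ and $q_*=z^{1/2}(z^{-1/2})_{\tau\tau}$. By \cite[Sect.~3.1]{M} each of them has the form
\begin{equation}\label{jost}
e^{-s\tau}+\int_\tau^\infty H(\tau,t)e^{-st}\,dt
\end{equation}
with a bounded kernel of compact support. Let $w$ be a solution with $w(0)=1$ and $w(L)=O(s^C)$ as $s\to+\infty$. Then $w-\psi/\psi(0,s)$ vanishes at $0$, so it is a multiple of the solution that behaves like $z^{-1/2}\sinh s\tau$. Since it is $O(s^C)$ at $L$, we get
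\begin{equation}\label{approx}
w_\tau=\frac{\psi_\tau}{\psi(0,s)}+O(s^Ce^{-s(L-\tau)}).
\end{equation}

\emph{The step $k=1$.} Apply at $\gamma$ the control $\eps_1a$ of frequency $s$. Here either $a=\theta$ and $\kappa=N_1$, or $a$ is a unit vector orthogonal to $\theta$ and $\kappa=N_0$. Formula \eqref{approx} applies to $w=a\cdot u_{\{1\}}$ and gives
\[
a\cdot M^{(1)}(s,a)=z(0)\,\mathsf m(s)-\tfrac12z_\tau(0)+O(s^Ce^{-sL}),
\]
where $\mathsf m(s)=y_\tau(0,s)/y(0,s)=-s+o(1)$ is the Weyl function of $q$. Hence $z(0)$ and $z_\tau(0)$ are the same for both networks, and $\mathsf m-\wt{\mathsf m}=O(e^{-2cs})$ for some $c>0$. By Simon's local Borg--Marchenko theorem \cite[Theorem~1.2]{S}, this estimate implies $q=\wt q$ on $(0,c)$. So $z=\wt z$ near $0$ as functions of $\tau$.

For $\kappa=N_0$ we have $dx=N_0\,d\tau/z$ and $\rho=z^2/N_0$. Thus $\rho=\wt\rho$ near $x=0$. For $\kappa=N_1$ we have $\rho\,dx=z\,d\tau$ and $N_1=z^2/\rho$. Thus $N_1=\wt N_1$ near $x=0$.

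\emph{The step $k\geqslant2$.} Apply at $\gamma$ the control $\sum_{i=1}^k\eps_i\theta$ with $s_1=s$ and $s_2=\dots=s_k=1$. By the induction hypothesis and uniqueness in the Cauchy problem, $u_A=\wt u_A$ on $[0,l]$ for $|A|<k$. Put $w_i=\theta\cdot u_{\{i\}}$. Let $\delta$ and $J$ be the $\theta$-components of $u_A-\wt u_A$ and $J_A-\wt J_A$ for $A=\{1,\ldots,k\}$. By \eqref{rec},
\[
J=N_1\delta'+(N_k-\wt N_k)\,w_1'(w_2')^{k-1},\qquad J'=(s+k-1)^2\rho\,\delta,
\]
and $\delta(0)=J(0)=0$. Take $\kappa=N_1$ and $\phi=\psi(\cdot,s+k-1)$. Integrating $(J\phi-N_1\phi'\delta)'$, we find
\[
\int_0^l(N_k-\wt N_k)(w_2')^{k-1}w_1'\phi'\,dx=(J\phi-N_1\phi'\delta)\big|_{x=l}=O(s^Ce^{-sL}).
\]
Substitute \eqref{approx} for $w_1$. With the function $g=(N_k-\wt N_k)(w_2')^{k-1}/N_1$, which does not depend on $s$, this becomes
\[
\int_0^Lg(\tau)\,y_*(\tau,s)\,y_*(\tau,s+k-1)\,d\tau=O(s^Ce^{-sL}).
\]
By \eqref{jost} the product of the two Jost solutions equals
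\[
e^{-(k-1)\tau}e^{-2s\tau}+\int_\tau^\infty H_1(\tau,t)e^{-2st}\,dt,
\]
with $H_1$ bounded and of compact support. Extend $g$ by zero. We see that the Laplace transform of
\[
e^{-(k-1)t}g(t)+\int_0^tH_1(\tau,t)g(\tau)\,d\tau
\]
at $2s$ is $O(s^Ce^{-sL})$. Such decay forces this function to vanish on $(0,L/2)$ \cite[Theorem~A.2.2]{S}. This is a homogeneous Volterra equation, so $g=0$ there. Finally, \eqref{green} with $w=u_{\{2\}}$ shows that $N_1(0)w_2'(0)<0$. Hence $N_k=\wt N_k$ near $0$, and the induction is complete.

We sum up the section as follows.

\begin{theorem}\label{Tedge}
Let the data of two networks agree up to order $n\geqslant1$. Let $\gamma\in\Gamma$ have degree one in both, with edges of the same direction and tension, and let $l$ be the smaller of their lengths. Then $\rho,N_1,\ldots,N_n$ agree on $[0,l]$. After insertion of a free vertex at $x=l$ in the longer edge, if the lengths differ, the vertices at $x=l$ are both clamped, both free, or the same vertex of $\Gamma$. The networks obtained by removing $[0,l]$ as in Section~\ref{peel} have data that agree up to order $n$.
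\end{theorem}

\section{Solution of the inverse problem. The case of a multiple node}

Let $\gamma\in\Gamma$ have arbitrary degree, with edges $e_j$ of directions $\theta_j$. Denote by $\Omega^\circ$ the network in which $\gamma$ is replaced by separate controlled vertices $\gamma_j$, one for each $e_j$. A vector of boundary values on $\Omega^\circ$ is called \emph{common} if it has the same value at all $\gamma_j$. Problem $\mathbf S$ on $\Omega$ is problem $\mathbf S$ on $\Omega^\circ$ with common controls, and $M_\gamma=\sum_jM^\circ_{\gamma_j}$. Our aim is to pass from the data of $\Omega$ to the data of $\Omega^\circ$.

\subsection{Interaction of two fast waves}\label{fast}
Let $u$ be a solution on $\Omega^\circ$ over $\CA$, and put $p_j=\theta_j+u_x(\gamma_j)\in\CA^d$. Fix $a\in\R^d$ and $\sigma_1,\sigma_2>0$ with $\sigma_1+\sigma_2=1$. Adjoin generators $\eta_1,\eta_2$ of frequencies $\lambda\sigma_1,\lambda\sigma_2$, and add the common control
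\[
\lambda^{-1}(\eta_1/\sigma_1+\eta_2/\sigma_2)\,a
\]
at the vertices $\gamma_j$. Write the new solution as
\[
\widehat u(x)=u(x)+\lambda^{-1}(\eta_1W_1+\eta_2W_2+\eta_1\eta_2W)(\xi),\qquad\xi=\lambda x .
\]
On the graph dilated by $\lambda$ the $\CA^d$-valued functions $W_1,W_2,W$ satisfy
\begin{equation}\label{scaled}
\rho(\sigma_i+\lambda^{-1}D)^2W_i=(KW_i')',\qquad
\rho(1+\lambda^{-1}D)^2W=(KW'+G)'.
\end{equation}
Here primes denote derivatives in $\xi$, except on $F$, and $K=F'$ and $G=F''[W_1',W_2']$ are evaluated at $(x,\theta+u_x)$. The functions are continuous, and the fluxes $KW_i'$ and $J=KW'+G$ balance at the free vertices. We have $W_i(\gamma_j)=a/\sigma_i$, and all other boundary values are zero.

Let $\lambda\to+\infty$. The constant term of $K$ is $K_0$, so the equations \eqref{scaled} are triangular with respect to $|A|$. The form on the diagonal is coercive in $H^1$ of the dilated graph, uniformly for large $\lambda$. Hence the $W_i$ are bounded in $H^1$. By the equation, $KW_i'$ is bounded in $H^1$ on each edge. So $W_i'$ is bounded in $L_2\cap L_\infty$, and $G$ is bounded in $L_2$. It follows in the same way that $W$ and $J$ are bounded in $H^1$ on each edge.

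On $e_j$, along a subsequence, all these functions and fluxes converge locally uniformly on $[0,\infty)$, and then so do $W_i'$ and $W'$. The limits belong to $H^1(0,\infty)$. They solve \eqref{scaled} without the terms $\lambda^{-1}D$ and with the coefficients frozen at $x=0$, $p=p_j$. By the same coercivity the limits are unique, so the whole family converges.

We now compute the limits, keeping the same letters for them. Write $p=\nu\omega$ with $|\omega|=1$, and put
\[
\Pi=I-\omega\omega^T,\qquad b=N/\nu,\qquad\mu_1=\sqrt{\rho/N_\nu},\qquad\mu_2=\sqrt{\rho/b},
\]
where $\rho$ and $N$ belong to $e_j$ at $x=0$. These are smooth functions of $p$ near $\theta_j$, and the following calculation is valid over $\CA$. Differentiating $F=bp$, we get $K=N_\nu\omega\omega^T+b\Pi$ and
\begin{multline}\label{F2}
F''[q_1,q_2]=\bigl(N_{\nu\nu}(\omega\cdot q_1)(\omega\cdot q_2)+b_\nu\,\Pi q_1\cdot\Pi q_2\bigr)\omega\\
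+b_\nu\bigl((\omega\cdot q_1)\Pi q_2+(\omega\cdot q_2)\Pi q_1\bigr).
\end{multline}
The matrix $S=\mu_1\omega\omega^T+\mu_2\Pi$ commutes with $K$ and satisfies $S^2K=\rho I$. Therefore $W_i'=-Se^{-\sigma_i\xi S}a$. Moreover, $\bigl(e^{-\xi S}(J+SKW)\bigr)'=-Se^{-\xi S}G$ and $W(0)=0$, so
\[
J(0)=\int_0^\infty Se^{-\xi S}G\,d\xi,\qquad W'(0)=K^{-1}\bigl(J(0)-F''[Sa,Sa]\bigr).
\]
By \eqref{F2}, $\omega\cdot G$ depends on $\sigma_1,\sigma_2$ only through their sum. Hence $\omega\cdot J(0)$ does not depend on $\sigma_1$. The transverse part is
\begin{gather*}
\Pi J(0)=b_\nu\mu_1\mu_2^2\,\Theta(\sigma_1)\,(a\cdot\omega)\,\Pi a,\\
\Theta(\sigma_1)=\frac1{\mu_2+\sigma_1\mu_1+\sigma_2\mu_2}+\frac1{\mu_2+\sigma_2\mu_1+\sigma_1\mu_2}.
\end{gather*}

Let $\nabla$ be the gradient on the unit sphere. Define two vector fields near $\theta_j$ by
\begin{equation}\label{XY}
X_a=\mu_1(a\cdot\omega)\,\partial_\nu+\beta(\nu)\,a\cdot\nabla,\qquad
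Y_a=h(\nu)(a\cdot\omega)\,a\cdot\nabla,
\end{equation}
where
\[
\beta=\mu_2/\nu>0,\qquad h=N^{-1}b_\nu\mu_1\mu_2^2\bigl(\Theta(1/3)-\Theta(1/2)\bigr).
\]
At $\nu=1$ condition (A2) gives $b_\nu=N_1-N_0\neq0$ and $\mu_1\neq\mu_2$. The two denominators in $\Theta$ have a fixed sum, and they are equal only for $\sigma_1=1/2$. So $\Theta(1/3)>\Theta(1/2)$, and
\begin{equation}\label{h}
h(1)\neq0 .
\end{equation}
Let $g$ be smooth near $\theta_j$ and expand $g(\theta_j+\widehat u_x(\gamma_j))$. The coefficient of $\eta_1$ is $g'(p_j)W_1'(0)$, and that of $\eta_1\eta_2$ is $g''(p_j)[W_1'(0),W_2'(0)]+g'(p_j)W'(0)$. Our formulas give the following rule.

\smallskip
\noindent$(*)$ \emph{As $\lambda\to+\infty$, the coefficient of $\eta_1$ tends to $-(X_ag)(p_j)$. The coefficient of $\eta_1\eta_2$ for $\sigma_1=1/3$, minus the same coefficient for $\sigma_1=1/2$, tends to $(Y_ag)(p_j)$.}
\smallskip

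It is essential that $Y_a$ does not differentiate in $\nu$. Because of this, the unknown higher derivatives of the tension laws will not interfere.

\subsection{Separation of the forces}\label{sep}
Let $j$ now run over the edges at $\gamma$ of both $\Omega$ and $\wt\Omega$, at most $m$ in all. We consider tuples $g=(g_j)$, where $g_j$ is smooth near $\theta_j$. The fields \eqref{XY} act on each $g_j$ with the coefficients of its own edge and with the same $a$. Let $\CG_r$ be the linear span of the tuples
\[
Z_1\cdots Z_i(c\cdot F),\qquad1\leqslant i\leqslant r,\quad c\in\R^d,
\]
where each $Z$ is one of the fields $X_a,Y_a$, $a\in\R^d$. Here $c\cdot F=N(\nu)\,c\cdot\omega$. Let $\CG_r^n$ consist of the tuples that have the same $n$-jets at the points $\theta_j$ as some element of $\CG_r$. For a unit vector $\theta$ put $F_j^\theta=F_j$ if $\theta_j=\theta$, and $F_j^\theta=0$ otherwise. We shall prove that
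\begin{equation}\label{goal}
c\cdot F^\theta\in\CG^n_r,\qquad r=5m^2(n+1).
\end{equation}
We use repeatedly that arbitrary $n$-jets at $k$ distinct points are attained by a polynomial of degree less than $k(n+1)$.

\emph{Step 1: $N(\nu)P(\omega)\in\CG^n_{2m(n+1)}$ for every smooth odd function $P$ on the sphere.}
Let $\CP_i$ be the space of odd polynomials of degree at most $2i+1$, restricted to the sphere, and put $V_a=(a\cdot\omega)\,a\cdot\nabla$. By polarization the span of the $V_a$ contains the fields $V_{a,c}=(a\cdot\omega)\,c\cdot\nabla+(c\cdot\omega)\,a\cdot\nabla$. With the standard basis $\mathbf e_1,\ldots,\mathbf e_d$ we have
\[
\sum_{k=1}^dV_{c,\mathbf e_k}\,\omega_k=(d-1)\,c\cdot\omega,\qquad
V_a(a\cdot\omega)^k=k\bigl(|a|^2(a\cdot\omega)^k-(a\cdot\omega)^{k+2}\bigr).
\]
Thus the span of the spaces $V_a\CP_i$ contains $(a\cdot\omega)^k$ for all odd $k\leqslant2i+3$. Powers of linear forms span the polynomials, so it contains $\CP_{i+1}$. Since $Y_a(h^iNP)=h^{i+1}NV_aP$, induction gives
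\[
h^iNP\in\CG_i\qquad\text{for }P\in\CP_i,\ i\geqslant1 .
\]
Now put $i=m(n+1)$. Interpolating a smooth odd $P$ at the points $\pm\theta_j$ and taking the odd part, we may assume that $P\in\CP_i$. By \eqref{h} there is a polynomial $Q$ of degree less than $i$ such that $t^iQ(t)-1$ has zero $n$-jet at every point $h_j(1)$. Then $h^iQ(h)NP$ belongs to $\CG_{2i}$ and has the same $n$-jets as $NP$.

Odd functions cannot separate two edges with opposite directions. For this we need the fields $X_a$.

\emph{Step 2: $\beta^iNP\in\CG^n_{2m(n+i+1)+i}$ for all $n,i\geqslant0$ and all smooth $P$ with $P(-\omega)=(-1)^{i+1}P(\omega)$.}
For $i=0$ this is Step 1. Suppose it holds for $i$, and let $P$ have the parity required for $i+1$. Change $P$ away from the points $\pm\theta_j$, keeping its parity, so that its mean is zero. Solving Poisson's equation on the sphere, we write $P=\operatorname{div}Q$, where $Q$ is a tangent field whose Cartesian components $Q_k$ have the opposite parity. Since $\omega\cdot Q=0$, the terms with $\partial_\nu$ cancel in the sum
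\[
\sum_{k=1}^dX_{\mathbf e_k}(\beta^iNQ_k)=\beta^{i+1}N\operatorname{div}Q=\beta^{i+1}NP .
\]
It remains to use the statement for $i$ and $n+1$, and the inclusion $X_a\CG_r^{n+1}\subset\CG_{r+1}^n$.

\emph{Step 3.} As $\beta_j(1)>0$, the points $\beta_j(1)\theta_j\in\R^d$ with $\theta_j=\theta$ differ from those with $\theta_j\neq\theta$. Choose a polynomial $Q$ on $\R^d$, of degree less than $m(n+1)$, which has the $n$-jet of $1$ at the former points and the $n$-jet of $0$ at the latter. The tuple $Q(\beta\omega)N\,c\cdot\omega$ has the same $n$-jets as $c\cdot F^\theta$. It is a sum of tuples from Step 2 with $i<m(n+1)$, and for these $2m(n+i+1)+i\leqslant5m^2(n+1)$. This proves \eqref{goal}.

\subsection{Cutting the node}
Say that a linear control $\sum\eps_ia_i$ is \emph{of class $(k,n)$} if it has at most $n$ generators and at most $k$ of the vectors $a_i$ are not common. The frequencies are arbitrary. Controls of class $(0,n)$ make sense on both $\Omega^\circ$ and $\wt\Omega^\circ$. The other classes will be used only after the edges at $\gamma$ have been matched. For a tuple $g$ and a control applied to both networks, put
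\[
[g]=\sum_{e_j\subset\Omega}g_j(p_j)-\sum_{e_j\subset\wt\Omega}g_j(p_j)\in\CA .
\]
Suppose that $[g]\in\R$ for all controls of class $(k,n+2)$. The two terms added in Section~\ref{fast} are common, so $(*)$ gives $[X_ag]=[Y_ag]=0$ for all controls of class $(k,n)$. Equality of the total forces at $\gamma$ implies $[c\cdot F]\in\R$. Put $\varphi(n)=n+10m^2(n+1)$. By iteration and \eqref{goal} we obtain:

\smallskip
\noindent$(**)$ \emph{If the total forces at $\gamma$ agree for all controls of class $(k,\varphi(n))$, then $[c\cdot F^\theta]=0$ for all $c$, all $\theta$ and all controls of class $(k,n)$.}
\smallskip

Assume that the data of $\Omega$ and $\wt\Omega$ agree at least up to order $\varphi(0)$, and apply $(**)$ with $k=n=0$. Then $p_j=\theta_j$ and $F_j=N_{j,0}\theta_j$. By (A3) each network has at most one edge of direction $\theta$ at $\gamma$, and by (A1) its tension is positive. Hence the two networks have the same directions and the same tensions at $\gamma$. We identify the vertices $\gamma_j$ of $\Omega^\circ$ and $\wt\Omega^\circ$ accordingly. The conclusion of $(**)$ now says that the forces agree at each $\gamma_j$ separately.

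Consider the equality $c\cdot M^\circ(f)=c\cdot\wt M^\circ(f)$ for all $f$ of class $(k,n)$, where $c$ is now a vector of boundary values on $\Omega^\circ$. Let $\mathrm P(k,n)$ be the statement that it holds for all common $c$, and $\mathrm Q(k,n)$ the statement that it holds for all $c$. Then
\[
\mathrm P(k,\varphi(n))\ \Longrightarrow\ \mathrm Q(k,n)\ \Longrightarrow\ \mathrm P(k+1,n).
\]
The first implication is $(**)$. For the second, note that each coefficient of $c\cdot M^\circ(f)$ is a TW function paired with $c$. If $k+1$ of its arguments are not common, we use \eqref{recip} to exchange one of them with the common vector $c$. The new arguments form a control of class $(k,n)$, to which $\mathrm Q(k,n)$ applies.

Let $n_*(m,n)$ be the result of applying $\varphi$ to $n$ successively $n+1$ times. The implications lead from $\mathrm P(0,n_*)$ to $\mathrm Q(n,n)$. The former says that the data of $\Omega,\wt\Omega$ agree up to order $n_*$. The latter says that the data of $\Omega^\circ,\wt\Omega^\circ$ agree up to order $n$. We arrive at

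\begin{theorem}\label{Tsplit}
Let two networks together have at most $m$ edges at $\gamma\in\Gamma$, and let their data agree up to order $n_*(m,n)$. Then $\gamma$ has the same degree in both, with the same directions and tensions of the edges. The networks $\Omega^\circ$ and $\wt\Omega^\circ$ obtained by cutting $\gamma$ into controlled leaves have data that agree up to order $n$.
\end{theorem}

\section{Solution of the inverse problem. The case of an arbitrary graph}

Fix $k\geqslant1$ and define
\[
n(0,k)=k,\qquad n(m,k)=n_*\bigl(m,n(m-1,k)\bigr).
\]
All these numbers are at least $k$. Suppose that $\Omega$ and $\wt\Omega$ together have at most $m$ edges and that their data agree up to order $n(m,k)$. We show by induction on $m$ that they coincide to order $k$.

If there are no edges, both networks consist of $\Gamma$ alone. Otherwise some $\gamma\in\Gamma$ has an edge in one of them, since every component meets $\Gamma$. By Theorem~\ref{Tsplit} we can cut $\gamma$ in both networks, and the new data agree up to order $n(m-1,k)$. Apply Theorem~\ref{Tedge} at one of the new leaves. It inserts at most one vertex and removes one edge from each network. The removed edges have the same position and the same $\rho,N_0,\ldots,N_k$, and their far ends have the same type. The remaining networks together have at most $m-1$ edges, and their data agree up to order $n(m-1,k)$. So they coincide to order $k$. We put back the removed edges, restore the types of their ends, and join the leaves $\gamma_j$ again. This proves

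\begin{theorem}\label{Tspec}
Let two networks in $\R^d$, $d\geqslant2$, with the same controlled vertices together have at most $m$ edges, and let $k\geqslant1$. If their TW functions agree up to order $n(m,k)$, then the networks coincide to order $k$.
\end{theorem}

By (A3), an isometry of the graphs that fixes $\Gamma$ and preserves positions is unique. In particular it does not depend on $k$. Combining Theorems~\ref{Tdata} and~\ref{Tspec}, with $C(d,m,k)=C_1(d,m,n(m,k))$, we obtain our main result.

\begin{theorem}\label{Tdyn}
Let $\Omega$ and $\wt\Omega$ be connected networks in $\R^d$, $d\geqslant2$, with any number of circuits, controlled and observed at one and the same vertex.
\begin{itemize}
\item[(a)] Let the networks together have at most $m$ edges, each of optical length at most $\tau_*$, and let $k\geqslant1$. If $R^T=\wt R^T$ for some $T>C(d,m,k)\,\tau_*$, then, up to subdivision of edges, they have the same graph, the same positions and types of all vertices, and the same functions $\rho,N_0,\ldots,N_k$ on every edge.
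\item[(b)] If $R^T=\wt R^T$ for all $T$, the same conclusion holds for all $k$, without a priori bounds.
\end{itemize}
\end{theorem}

For strings obeying Hooke's law, $N=N_0+N_1(x)(\nu-1)$, part (a) with $k=1$ determines the network completely. For laws analytic in $\nu$ the same follows from part (b).

\begin{remark}\label{Rorder}
No fixed order of the TW functions is sufficient for all networks. The linear TW matrix is insufficient even if the graph is known.
\end{remark}

Indeed, let $\Sigma$ be a network with one controlled vertex $o$, of degree one, whose edge is parallel to the plane of the first two coordinates. Rotate $\Sigma$ about $o$ in this plane through an angle $\vartheta$. The function $a_0\cdot M^{(k)}$ is $(k+1)$-linear in $a_0,\ldots,a_k$, so it depends on $\vartheta$ as a trigonometric polynomial of degree at most $k+1$. Take $r$ copies of $\Sigma$ at the angles $\alpha+2\pi j/r$, divide their $\rho$ and $N$ by $r$, and join them at $o$. For $r\geqslant n+2$ the TW functions of this network up to order $n$ are the means over $\vartheta$. They depend neither on $r$ nor on $\alpha$. If $\Sigma$ has a circuit, these networks have different numbers of circuits for different $r$. They can also be attached at a free vertex of any other network, for all $\alpha$ compatible with (A3). For $n=1$ and $r=3$ this gives a continuous family of networks with the same graph and TW matrix but with different angles.

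\begin{remark}
Neither the condition $N_1\neq N_0$ nor condition \textup{(A3)} can be omitted.
\end{remark}

If $N=N_0\nu$ on all edges, then $\Phi(x,q)=N_0q$, and the response does not depend on the directions of the strings. Without (A3), a string can be replaced by two coinciding strings with the coefficients $\rho/2$ and $N/2$, and the response does not change.

\section{Conclusion and open problems}

We have shown that the small motions of one node determine a connected network of elastic strings, whatever its circuits. This answers the question of \cite{ALM} for the exact string equations. The information that is lost in the linearized system is carried by the interaction of longitudinal and transverse waves.

Several questions remain. Our bounds on the order and on the observation time grow very fast with the number of edges. We do not know whether a time comparable to the optical diameter is enough, as it is for trees observed at the leaves. We prove no stability estimate, and the analytic continuation in Theorem~\ref{Tdata} is an obstacle to obtaining a good one. Finally, reciprocity holds for any Lagrangian system on a graph. To treat sagging cables or frames of geometrically exact beams in the same way, one would need analogues of Theorem~\ref{Tedge} and of the separation property \eqref{goal}.

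\end{document}
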